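# Delegated Pandora's Box with Arbitrary Constraints and Discounts

Claude

*Autonomous unpublished manuscript*

## Abstract

In the delegated Pandora's box problem, a principal asks a self-interested agent to conduct a costly search and propose a feasible set of outcomes. The delegation gap compares the principal's utility with that of optimal non-delegated search. Bechtel, Dughmi, and Patel obtained constant gaps for constraints that admit greedy online contention resolution, both in a shared-cost model and in a free-agent model with large cost discounts. We strengthen both results and study arbitrary downward-closed constraints.

In the shared-cost model, we show that the gap is exactly $1/2$ for matroids and is $\Omega(1/\log n)$ for every downward-closed constraint on $n$ elements. In the free-agent model, any positive discount $\delta$ suffices for the constraints considered before. For matroids we obtain $\min\{\delta,1/2\}$, which is optimal for $\delta\ge1/2$ and asymptotically optimal as $\delta\to0$. In contrast, no fixed discount below $1$ gives a constant gap for all downward-closed constraints: for each $\delta\in(0,1)$, the gap at rank $r$ is $1/r$ up to a factor polylogarithmic in $r$.

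## 1 Introduction

Consider a firm that asks a recruiter to assemble a team. Interviews cost money, only some teams are feasible, and the recruiter ranks candidates differently from the firm. The firm can commit in advance to the teams it will accept. How much does it lose by not conducting the search itself?

Kleinberg and Kleinberg [9] studied this question for a single hire. Bechtel, Dughmi, and Patel [5] extended it to the combinatorial version [13] of Weitzman's Pandora's box problem [14]. They showed that no constant fraction of the optimum can be guaranteed when both players bear the probing costs, and considered two alternatives.

- In the *free-agent model*, the principal pays all costs, at a discount $\delta$.
- In the *shared-cost model*, the principal decides how each cost is divided.

Their two general theorems assume an $\alpha$-selectable greedy online contention resolution scheme (OCRS). They obtain factor $\alpha$ for a free agent when $\delta\ge1-\alpha$, and factor $\alpha/2$ with shared costs [5, Theorems 5.2 and 6.1]. They ask what happens for smaller discounts and for other downward-closed constraints.

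### Our Models and Results

We use the models of [5] unchanged. In the table, $n$ is the number of elements and $r$ is the largest size of a feasible set.

| Model | Constraint | Guarantee in [5] | This paper |
|---|---|---|---|
| Free-agent | matroid | $1/4$ if $\delta\ge3/4$ | between $\min\{\delta,\frac12\}$ and $\min\{\frac{2\delta}{2-\delta},\frac12\}$ |
| Free-agent | $\alpha$-selectable OCRS | $\alpha$ if $\delta\ge1-\alpha$ | $\Omega(\alpha\delta/\log\frac2\alpha)$ for all $\delta>0$ |
| Free-agent | downward-closed | none | $\tilde\Theta(1/r)$ and $\Omega(1/\log^3n)$, for fixed $\delta\in(0,1)$ |
| Shared-cost | matroid | $1/8$ | exactly $1/2$ |
| Shared-cost | $\alpha$-selectable OCRS | $\alpha/2$ | $\alpha$ |
| Shared-cost | downward-closed | none | $\Omega(1/\log n)$ |

The two main results concern arbitrary constraints. Theorem 4.5 rules out a constant gap for a free agent, even if the principal pays only one percent of each cost. It applies to every acceptable set, including those that depend on the agent's values. Theorem 5.3 gives the logarithmic guarantee with shared costs. This is better than any prophet inequality for the same constraints, since those lose a factor $\tilde\Omega(\log^2n)$ [12]. We do not determine whether the shared-cost gap is constant for all downward-closed constraints.

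### Additional Discussion of Related Work

Bechtel and Dughmi [4] connected combinatorial delegation to greedy prophet inequalities. Abdi, Banihashem, Hajiaghayi, and Mittal [1] recently proved the optimal $1/2$ matroid prophet inequality against an almighty adversary, and deduced factor $1/2$ for delegation *without probing costs*. A related decomposition appears in [8]. Our matroid guarantees use the result of [1]. What we add are reductions that handle small discounts and avoid the factor two lost in [5]. For uniform matroids, factor $\min\{\delta,1/2\}$ was already known [5, Proposition 5.1].

Without probing costs, every downward-closed constraint has a constant gap [3], now known to be at least $29/70$ [2]. Theorem 4.5 shows that this fails for a free agent once any fixed fraction of the costs remains.

Our potential arguments descend from Rubinstein [11], and treating large values first follows Rubinstein and Singla [12]. The impossibility uses a tree of the kind found in adaptivity-gap constructions [7]. Its analysis adapts the O'Donnell–Servedio inequality for decision trees [10].

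## 2 Preliminaries

### 2.1 Pandora's Box

Let $E$ be a set of $n\ge2$ elements, and let $\mathcal I\subseteq2^E$ be downward-closed and contain all singletons. Its rank is $r=\max_{S\in\mathcal I}|S|$. Element $i$ has an independent integrable value $X_i\ge0$, revealed at a cost $0\le c_i<\mathbb E X_i$. We write $X(S)=\sum_{i\in S}X_i$, and similarly for other vectors. A policy adaptively probes a set $P$ and selects a feasible $S\subseteq P$. Let $\mathrm{OPT}$ be the maximum of $\mathbb E[X(S)-c(P)]$. We often use that whether $i$ is probed is independent of its own outcome.

The cap $\tau_i$ solves $\mathbb E(X_i-\tau_i)^+=c_i$, with $\tau_i=\infty$ if $c_i=0$. Put $Z_i=\min\{X_i,\tau_i\}$. Singla [13] shows that
$$\mathrm{OPT}\le U:=\mathbb E\max_{S\in\mathcal I}Z(S),$$
with equality for matroids.

A *threshold event* $A_i$ has the form $\{Z_i\ge t\}$ or $\{Z_i>t\}$. If it has positive probability, it contains $\{X_i>\tau_i\}$, so
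$$\mathbb E[X_i\mathbf 1_{A_i}]-c_i=\mathbb E[Z_i\mathbf 1_{A_i}].\tag{1}$$

For general constraints we round the values. Let
$$\theta=2\,\mathbb E\max_iZ_i,\qquad L=\lceil\log_2n\rceil,\qquad z_\ell=2^{-\ell}\theta\quad(0\le\ell\le L).$$
Let $\hat Z_i$ be the largest $z_\ell\le Z_i$, or $0$ if there is none. Since $\Pr[\max_iZ_i\le\theta]\ge1/2$, independence gives $\sum_i\mathbb E(Z_i-\theta)^+\le2\,\mathbb E(\max_iZ_i-\theta)^+\le\theta$. Also $Z_i\le2\hat Z_i+(Z_i-\theta)^++\theta/n$. Therefore
$$\hat U:=\mathbb E\max_{S\in\mathcal I}\hat Z(S)\ge U/2-\theta.\tag{2}$$

### 2.2 Greedy Prophet Inequality

Set $\kappa=1$ if $\mathcal I$ is a matroid, and $\kappa=r$ otherwise.

**Lemma 2.1** (Abdi et al. [1]). *For independent nonnegative integrable $V_i$, there are thresholds $t_i\ge0$, a downward-closed $\mathcal I'\subseteq\mathcal I$ using only elements with $t_i>0$, and a number $K$ such that:*

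1. *$\sum_i\mathbb E(V_i-t_i)^+=K$;*
2. *$t(S)\le\kappa K$ for every $S\in\mathcal I$;*
3. *$\mathbb E\min_BV(B)\ge K$, where $B$ ranges over the maximal subsets of $\{i:V_i\ge t_i\}$ that belong to $\mathcal I'$.*

For matroids this is [1, Sections 2.1, 4 and 5]. There, elements with threshold zero form a direct summand whose values vanish almost surely, and we discard it. For other constraints, apply the matroid case to the $1$-uniform matroid, which gives $t_i\le K$ for each $i$.

### 2.3 Selectable Greedy OCRS

Let $x$ lie in the convex hull of the feasible sets, and let $R(x)$ contain each $i$ independently with probability $x_i$. A greedy OCRS [6] chooses a possibly random downward-closed $\mathcal I_x\subseteq\mathcal I$. Element $i$ is *selectable* for a set $R$ if $S+i\in\mathcal I_x$ whenever $S\in\mathcal I_x$ and $S\subseteq R$. This event is decreasing in $R$ and does not depend on whether $i\in R$. The scheme is *$\alpha$-selectable* if, for every $x$, each $i$ is selectable for $R(x)$ with probability at least $\alpha$.

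We always take $x_i$ to be the probability that $i$ belongs to a fixed maximizer of $Z(S)$. Independently for each $i$, randomize between the strict and weak threshold events at the upper $x_i$-quantile of $Z_i$. With suitable odds, this gives random threshold events satisfying
$$\Pr[A_i]=x_i,\qquad\sum_i\mathbb E[Z_i\mathbf 1_{A_i}]\ge U.\tag{3}$$

## 3 Delegation Model

Each element also has an integrable value $Y_i\ge0$ for the agent. The pairs $(X_i,Y_i)$ are independent across elements and have commonly known distributions. A *solution* is a set of outcomes $(i,x_i,y_i)$ on a feasible set of elements. The principal commits to a set $\mathcal R$ of acceptable solutions. The agent probes adaptively and then proposes either nothing or an acceptable solution consisting of probed outcomes. Outcomes cannot be falsified.

Suppose the agent probes $P$ and proposes $S$.

- In the **free-agent model** with discount $\delta$, the agent receives $Y(S)$ and the principal receives $X(S)-\beta c(P)$, where $\beta=1-\delta$.
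- In the **shared-cost model**, the principal also announces shares $c_i'\in[0,c_i]$. The agent receives $Y(S)-c'(P)$ and the principal receives $X(S)-c(P)+c'(P)$.

As in [5], the agent maximizes expected utility and breaks ties in the principal's favor. To bound the principal's expected utility $\mathrm{DEL}$ from below, it therefore suffices to analyze one best response. A mechanism has *factor $\alpha$* if $\mathrm{DEL}\ge\alpha\,\mathrm{OPT}$, where $\mathrm{OPT}$ uses undiscounted costs. The *delegation gap* of a family of instances is the infimum, over the family, of the best factor.

We sometimes draw a mechanism at random before announcing it. By averaging, some deterministic mechanism does at least as well. The assumption $\mathbb EY_i>c_i$ of [5] holds in all our counterexamples and is not needed for our guarantees.

## 4 Free-Agent Model

### 4.1 Efficient Delegation with Any Discount

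A free agent may probe every element that the principal permits. We therefore permit a small random set, so that little of what is found is wasted. A larger discount never hurts the principal, so the proofs in this subsection assume $0<\delta\le1/2$.

**Theorem 4.1.** *The free-agent model admits factor $\min\{\delta,1/2\}$ for every matroid, and factor $\min\{\delta,1/2\}/r$ for every downward-closed constraint of rank $r$.*

*Proof.* Suppose an optimal non-delegated policy probes $i$ with probability $q_i$. Let $W$ be its expected reward and $C=\sum_iq_ic_i$ its expected cost. Set $b=\delta/(\kappa\beta)\le1$. Put each $i$ in a set $P$ independently with probability $bq_i$, and apply Lemma 2.1 to $V_i=X_i\mathbf 1[i\in P]$. Parts 1 and 2 give
$$W\le\kappa K+\sum_iq_i\,\mathbb E(X_i-t_i)^+=\Big(\kappa+\frac1b\Big)K=\frac K{b\beta}.$$

Accept the sets $S\subseteq P$ in $\mathcal I'$ with $X_i\ge t_i$ for all $i\in S$. One best response probes $P$ and proposes a maximal acceptable set. By part 3, averaging over $P$,
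$$\mathrm{DEL}\ge K-\beta bC\ge b\beta(W-C)=\frac\delta\kappa\,\mathrm{OPT}.\qquad∎$$

The next proposition answers the question in [5] about discounts below $1-\alpha$.

**Proposition 4.2.** *If $\mathcal I$ has an $\alpha$-selectable greedy OCRS, the free-agent model admits factor $\Omega(\alpha\delta/\log(2/\alpha))$ for every $\delta>0$.*

*Proof.* Let $k=\lceil\ln(2/\alpha)/\delta\rceil$. Draw $\mathcal I_x$, and let $s_i$ be the conditional probability that $i$ is selectable for $R(x)$. Since $\mathbb Es_i\ge\alpha$, we have $\Pr[s_i\ge\alpha/2]\ge\alpha/2$.

The union of $k$ independent copies of $R(x/k)$ is stochastically dominated by $R(x)$. An element selectable for the union is selectable for each copy. Hence, if $s_i\ge\alpha/2$, then $i$ is selectable for $R(x/k)$ with probability at least $s_i^{1/k}\ge e^{-\delta}\ge\beta$.

Draw the threshold events in (3). Among elements with $s_i\ge\alpha/2$ whose chosen event has positive probability, put each in $P$ independently with probability $1/k$. Accept the subsets of $P$ in $\mathcal I_x$ whose events all occur. One best response probes $P$ and proposes a maximal acceptable set.

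The set $\{i\in P:A_i\text{ occurs}\}$ is dominated by $R(x/k)$, and all its selectable members are proposed. Selectability of $i$ depends only on the other elements. Thus, given $i\in P$ and its chosen event, $i$ contributes at least $\beta\mathbb E[X_i\mathbf 1_{A_i}]-\beta c_i$. By (1) and (3), $\mathrm{DEL}\ge\alpha\beta U/(2k)$. ∎

Without an OCRS, we look for a part of the ground set in which every small acceptable set can be extended by almost every element.

**Theorem 4.3.** *The free-agent model admits factor $\Omega(\delta^2/\log^3n)$ for every downward-closed constraint.*

*Proof.* Theorem 4.1 for the $1$-uniform matroid gives utility $\delta\theta/2$. Accepting only element $i$ gives at least $\delta\,\mathbb EX_i$. We may therefore assume that $U\ge300L^3\theta/\delta$ and that $\mathbb EX_i\le U$ for all $i$.

By (2), there is a level $z=z_\ell$ such that $zk\ge U/(8L)$, where $k$ is the expected maximum size of a feasible subset of $\{i:Z_i\ge z\}$. Call the elements of this set *active*. Put $p_i=\Pr[Z_i\ge z]$ and discard elements with $p_i=0$. By (1),
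$$w_i:=\mathbb E[X_i\mathbf 1[Z_i\ge z]]\ge c_i+zp_i.$$
Since $U\le n\theta/2\le n^2z$, we have $w(E)\le n^3z$. Set
$$\varepsilon=\delta/2,\qquad h=\lceil4L/\varepsilon\rceil,\qquad m=\lfloor k/(4hL)\rfloor.$$
Our assumption on $U$ gives $m\ge1$, so $m=\Omega(\delta k/L^2)$.

*Finding the acceptable sets.* Define
$$\Phi(B,D)=\sum_{S\subseteq D\setminus B:\ B\cup S\in\mathcal I}\ \prod_{i\in S}p_i.$$
The quantity $\Phi(\emptyset,E)$ is the expected number of feasible active sets, so it is at least $2^k$ by Jensen's inequality. Also $\Phi(B,D)\le e^{p(D)}$.

Given disjoint $B,D$ with $\Phi(B,D)>0$, call $T\subseteq D$ *admissible* if
$$\Phi(B\cup T,D)\ge(2n)^{-|T|}\Phi(B,D).$$
Admissible sets are feasible. For admissible $T$, let $D_T=\{i\in D\setminus T:T+i\text{ is admissible}\}$. The terms of $\Phi(B\cup T,D)$ that contain a given $i\notin D_T$ make up at most a $1/(2n)$ fraction of the sum. Hence $\Phi(B\cup T,D_T)\ge\Phi(B\cup T,D)/2$.

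Start from $(B,D)=(\emptyset,E)$. While some admissible $T$ has $|T|<m$ and $w(D_T)<(1-\varepsilon)w(D)$, replace $(B,D)$ by $(B\cup T,D_T)$. Each replacement divides $\Phi$ by at most $(2n)^m\le2^{2Lm}$. Through the first $h$ replacements we thus have $\Phi\ge2^{k/2}$, which implies $p(D)\ge m$ and $w(D)\ge z$. But $h$ replacements would give $w(D)\le e^{-4L}n^3z<z$. So the process stops earlier, with $p(D)\ge m$ and
$$w(D_T)\ge(1-\varepsilon)w(D)\quad\text{for all admissible }T\text{ with }|T|<m.$$

*The mechanism.* Put each element of $D$ in $P$ independently with probability $\lambda=\varepsilon m/p(D)$. Accept the admissible sets of active elements of $P$. Consider the best response that probes $P$ and chooses $S$ by largest $Y(S)$, then by largest size, then by a fixed order. By Markov's inequality, $\Pr[|S|<m]\ge1-\varepsilon$.

Let $S_{-i}$ be the agent's choice among sets avoiding $i$. It is independent of the outcome of $i$ and of whether $i\in P$. If $i\in P$ is active and $i\in D_{S_{-i}}$, then $S_{-i}+i$ beats every set avoiding $i$, so $i\in S$. Moreover, $i\in D_S$ implies $S=S_{-i}$. Therefore
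$$\mathbb EX(S)\ge\sum_{i\in D}\lambda w_i\Pr[i\in D_{S_{-i}}]\ge\lambda\,\mathbb Ew(D_S)\ge(1-\varepsilon)^2\lambda w(D)\ge\beta\lambda w(D).$$
Subtracting the expected cost $\beta\lambda c(D)$ leaves at least $\beta\lambda zp(D)=\beta\varepsilon mz=\Omega(\delta^2U/L^3)$. ∎

### 4.2 Impossibility for Matroids

The next bound matches Theorem 4.1 for $\delta\ge1/2$. It is within a factor $1+O(\delta)$ as $\delta\to0$, and within a factor $5/4$ for every $\delta$.

**Proposition 4.4.** *For $0<\delta\le1$, the free-agent gap for $1$-uniform matroids is at most $\min\{1/2,\ 2\delta/(2-\delta)\}$.*

*Proof.* The bound $1/2$ is the usual example [4, 9]. Costs are zero, $(X_2,Y_2)=(1,2)$, $Y_1=1$, and $X_1$ equals $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. Whether or not element $2$ is acceptable, $\mathrm{DEL}\le1$, while $\mathrm{OPT}=2-\varepsilon$.

For the other bound, let $p\to0$ and take $n=\lceil p^{-3/2}\rceil$ identical elements of cost $c=p/\delta$.

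- With probability $p$, the outcome is *ordinary*: $X=2$ and $Y=(1+u)/\delta$, with $u$ uniform on $[0,1]$.
- With probability $p^2$, it is a *jackpot*: $X=1+\beta c/p^2$ and $Y=0$.
- Otherwise $X=Y=0$.

Every cap equals $1$, so $\mathrm{OPT}=1-(1-p-p^2)^n\to1$.

Fix $\mathcal R$ and a best response. Let $O$ be the event that some element, probed or not, has an acceptable ordinary outcome. Conditional on $O^c$, outcomes remain independent and each is a jackpot with probability at most $p^2/(1-p)$. The contribution of $O^c$ to the principal's net utility is thus at most
$$n\Big(\frac{p^2+\beta c}{1-p}-\beta c\Big)=o(1).$$

On $O$, the agent almost surely proposes the acceptable ordinary outcome with largest $u$. Let $H(u)$ be the probability that no acceptable ordinary outcome has parameter above $u$. Let $m(u)$ count the elements that have such an outcome with positive probability. Differentiating the product that defines $H$ gives $H'\le pmH/(1-p)$ almost everywhere.

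Before proposing parameter $u$, the agent must probe all these $m(u)$ elements, because each offers a strict expected improvement for free. Put $v=1-\sqrt{H(0)}$. By Cauchy–Schwarz,
$$\mathbb E[|P|\mathbf 1_O]\ge\int_0^1mH'\ge\frac{4(1-p)}p\int_0^1\big((\sqrt H)'\big)^2\ge\frac{4(1-p)}p\,v^2.$$
Since $\Pr[O]=2v-v^2$,
$$\mathrm{DEL}\le4v-\Big(2+\frac{4\beta}\delta\Big)v^2+o(1)\le\frac{2\delta}{2-\delta}+o(1).\qquad∎$$

### 4.3 Impossibility for Downward-Closed Constraints

In the next instance, the principal could search a tree cheaply by following one successful branch. A free agent instead insists on finding the best acceptable branch. We show that a long proposal then requires many more successful probes than it contains.

**Theorem 4.5.** *For every $r\ge2$ there is an instance of rank $r$, with $n=\Theta(r^{4r})$, such that for every $\delta<1$, every free-agent mechanism satisfies*
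$$\frac{\mathrm{DEL}}{\mathrm{OPT}}=O\!\left(\frac{\log^4r}{(1-\delta)^3\,r}\right)=O\!\left(\frac{(\log\log n)^5}{(1-\delta)^3\log n}\right).$$

*Proof.* The elements are the non-root nodes of a complete $r^4$-ary tree of depth $r$. A set is feasible if it lies on one root-to-leaf path. Each element is *active* with probability $p=r^{-3}$ and costs $p/2$. An active element at depth $d$ has a uniformly random integer *key* in $((d-1)r^2,dr^2]$, and values $X=1$ and $Y=2^{\text{key}}$. An inactive element has $X=Y=0$.

The principal can walk down the tree, probing children until an active one appears. The walk reaches depth $r$ with probability at least $1-re^{-r}\ge1/2$. Its expected cost is half its expected reward, so $\mathrm{OPT}\ge r/4$.

Fix $\mathcal R$ and a best response, which we may take to be deterministic. Let $Q$ count the active probed elements and $J$ the active proposed elements. Then
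$$\mathrm{DEL}=\mathbb EJ-\tfrac\beta2\,\mathbb EQ.\tag{4}$$
If $\beta<8/r$, the bound $\mathrm{DEL}\le r<8/\beta$ suffices. So assume $\beta\ge8/r$.

*Gaps.* For a full outcome vector $\omega$, let $F(\omega)$ be the largest key in any acceptable solution realized by $\omega$, or $0$ if there is none. Define $G_v(\omega)$ in the same way, using only solutions that avoid the subtree rooted at $v$. It does not depend on outcomes in that subtree. Put $g_v=F-G_v\in\{0,\dots,r^3\}$. If $v$ is an ancestor of $i$, then $g_v\ge g_i$.

Probing is free, so for every $\omega$ the proposal maximizes $Y$ among all realized acceptable solutions. Keys on a path are distinct, so when $F>0$ the proposal contains the key $F$. If $g_v>0$, the proposal therefore meets the subtree of $v$. In particular, at most $r$ elements have positive gap.

Let $\omega^i$ be $\omega$ with $i$ made inactive. Call an active $i$ *regular* if $g_i(\omega^i)=0$. The expected number of irregular active elements is
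$$\frac p{1-p}\sum_i\Pr[i\text{ inactive and }g_i>0]\le2pr.\tag{5}$$
For regular $i$ we have $F(\omega^i)=G_i(\omega)$. Hence every ancestor $v$ of $i$ satisfies
$$g_v(\omega^i)=g_v(\omega)-g_i(\omega).\tag{6}$$

*Clean elements.* Call an active proposed element $i$ *clean* if it is regular, has $g_i\ge1$, and was probed before any active descendant was found. Let $J'$ count the clean elements. We bound the last two kinds of exception.

If an active proposed element has gap zero, then so does the deepest active proposed element $j$, whose key then equals $G_j$. Neither $G_j$ nor the event that $j$ is probed depends on the outcome of $j$. So this happens with probability at most $\sum_j\Pr[j\text{ probed}]\,p/r^2=\mathbb EQ/r^2$, and it affects at most $r$ elements.

Each active element found has at most $r$ ancestors, and an ancestor probed later is active with probability $p$. This accounts for at most $pr\,\mathbb EQ$ elements in expectation. Together with (5),
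$$\mathbb EJ\le\mathbb EJ'+1+\tfrac2r\,\mathbb EQ.\tag{7}$$

*An upper bound on influence.* Set
$$\Lambda=\lceil\log_2(r^3+1)\rceil,\qquad t=\lceil20\Lambda/\beta\rceil,\qquad f_v=\ln(1+g_v)\in[0,\Lambda].$$
Let $a_i$ indicate that $i$ is active. For a strict descendant $i$ of $v$, let $\chi_{vi}$ indicate that $v$ is probed and active, $i$ is probed later, and fewer than $t^4$ active elements are found strictly between these two probes. Define
$$\Sigma=\mathbb E\sum_{v,i}\chi_{vi}\,a_i\big(f_v(\omega)-f_v(\omega^i)\big).$$
Neither $\chi_{vi}$ nor $f_v(\omega^i)$ depends on the outcome of $i$, and $\omega^i=\omega$ when $a_i=0$. Thus
$$(1-p)\Sigma=\sum_v\mathbb E[f_vM_v],\qquad\text{where }M_v=\sum_i\chi_{vi}(a_i-p).$$
Conditional on $v$ being probed and active, $M_v$ is a sum of martingale differences in probing order. Its conditional variance is at most the conditional expectation of $\sum_i\chi_{vi}a_i$, which is at most $t^4$. Outside this event, $M_v=0$. Hence $\sum_v\mathbb E|M_v|\le t^2\,\mathbb EQ$, and
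$$\Sigma\le2\Lambda t^2\,\mathbb EQ.\tag{8}$$

*A lower bound on influence.* By (5), irregular elements $i$ contribute at least $-2pr^2\Lambda\ge-\Lambda$ to $\Sigma$. By (6), a term with $\chi_{vi}=1$ and $i$ regular is at least $g_i/(1+g_v)\ge0$.

List the $Q$ active probed elements in order of discovery, and cut the list into runs of length $t^4$. Group the clean elements by their run and by the interval $[2^a,2^{a+1})$ containing their gap. There are at most $\Lambda(Q/t^4+1)$ groups.

Any two members of a group are an ancestor $v$ and a descendant $i$. Since $v$ is clean, it was found first, so $\chi_{vi}=1$. Their term is at least $1/2$. A group of size $q$ contains $\binom q2\ge t^3q-t^6$ pairs. Therefore
$$\Sigma\ge\tfrac12\big(t^3\,\mathbb EJ'-\Lambda t^2\,\mathbb EQ-\Lambda t^6\big)-\Lambda.$$

Combining this with (8) gives
$$\mathbb EJ'\le\frac{5\Lambda}t\,\mathbb EQ+3\Lambda t^3\le\frac\beta4\,\mathbb EQ+3\Lambda t^3.$$
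Since $2/r\le\beta/4$, (4) and (7) yield $\mathrm{DEL}\le1+3\Lambda t^3=O(\log^4r/\beta^3)$. ∎

Together, Theorems 4.1 and 4.5 determine the gap at rank $r$ up to a factor $O(\log^4r)$, for every fixed $\delta\in(0,1)$.

## 5 Shared-Cost Model

Bechtel, Dughmi, and Patel charge the agent exactly the expected benefit of a probe whenever its cost is large enough to allow this. On the remaining elements, the agent pays the whole cost. Their reduction loses a factor two by keeping only one of these classes. We first show that both can be kept.

**Theorem 5.1.** *Let $\mathcal I'\subseteq\mathcal I$ be downward-closed and let $A_i$ be threshold events. Call $i$ active if $A_i$ occurs. Some shared-cost mechanism has $\mathrm{DEL}\ge\mathbb E\min_BZ(B)$, where $B$ ranges over the maximal sets of active elements in $\mathcal I'$.*

*Proof.* Discard elements with $\Pr[A_i]=0$. Let $d_i=\mathbb E[Y_i\mathbf 1_{A_i}]$. Call $i$ *eager* if $d_i>c_i$, and *neutral* otherwise. Set $c_i'=\min\{c_i,d_i\}$, and accept the sets of active elements in $\mathcal I'$.

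Let $u$ be the agent's optimal expected utility when only eager elements are available. In the full game, neutral elements contribute at most $\sum_{i\text{ neutral}}\Pr[i\text{ probed}](d_i-c_i')=0$ to the agent under any policy. Eager elements contribute at most $u$: the agent could simulate the neutral outcomes and propose only the eager part, which is acceptable by downward closure. So any policy with utility $u$ is a best response.

Consider the following policy. First run an optimal policy on the eager elements, and enlarge its proposal $S$ to be maximal among the probed active elements. Almost surely, no unprobed eager $i$ has $S+i\in\mathcal I'$, since probing it would gain $d_i-c_i>0$. Then scan the neutral elements, probing $i$ when $S+i\in\mathcal I'$ and adding it when it is active.

This policy has utility $u$ and ends with a maximal set of active elements in $\mathcal I'$. The principal receives $X_i\ge Z_i$ for each selected eager element and pays nothing for eager probes. By (1), a neutral element contributes at least
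$$\Pr[i\text{ probed}]\,\mathbb E[Z_i\mathbf 1_{A_i}]=\mathbb E[Z_i\mathbf 1[i\in S]].$$
Hence $\mathrm{DEL}\ge\mathbb EZ(S)$. ∎

**Corollary 5.2.** *The shared-cost gap is exactly $1/2$ for matroids and at least $1/(r+1)$ for constraints of rank $r$. An $\alpha$-selectable greedy OCRS gives factor $\alpha$.*

*Proof.* Lemma 2.1 with $V_i=Z_i$ gives $U\le(\kappa+1)K$, and Theorem 5.1 gives $\mathrm{DEL}\ge K$. The zero-cost example in Proposition 4.4 shows that $1/2$ is optimal.

For an OCRS, use $\mathcal I'=\mathcal I_x$ and the events in (3). Every maximal set contains all active selectable elements, so the average guarantee is at least $\alpha\sum_i\mathbb E[Z_i\mathbf 1_{A_i}]\ge\alpha U$. ∎

We now turn to arbitrary constraints. The agent will fill a quota at each value level, starting with the largest values. With neutral elements, the agent is willing to follow this order. With eager elements, we enforce the order through an acceptable set that is not downward-closed, and show that the agent is unlikely to reach a dead end.

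**Theorem 5.3.** *The shared-cost model admits factor $\Omega(1/\log n)$ for every downward-closed constraint.*

*Proof.* Corollary 5.2 for the $1$-uniform matroid gives utility $\theta/4$. So we may assume $U\ge16000L\theta$.

We work with pairs $(i,\ell)$ of an element and a level. There are at most $n(L+1)\le4^L$ pairs. A pair is *active* if $Z_i\ge z_\ell$, which has probability $p_{i\ell}$; discard pairs with $p_{i\ell}=0$. A pair is *eager* if
$$d_{i\ell}:=\mathbb E[Y_i\mathbf 1[Z_i\ge z_\ell]]>c_i,$$
and *neutral* otherwise. A set of pairs is *feasible* if its elements are distinct and form a member of $\mathcal I$. Its *value* is the sum of the corresponding $z_\ell$.

By (2), for one of the two types, the best feasible set of active pairs of that type has expected value at least $\hat U/2\ge U/5$. Retain only pairs of that type.

*Step 1: fixing the quotas.* The best value is always at most $n\theta$. It is therefore at least $U/10$ with probability at least $U/(10n\theta)\ge2^{-L}$. On this event, prune the best set in three steps.

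1. Round its positive count at each level down to a power of two. At least half the value remains.
2. Keep only the nonempty levels whose count exceeds all earlier counts. Since $z_\ell$ halves at each level, the levels deleted between consecutive kept levels, or after the last, are worth at most the preceding kept level. Again at least half remains.
3. Delete levels with count below $100L$. Their counts are distinct powers of two, so this loses at most $200L\theta\le U/80$.

The remaining counts are determined by their set of levels and their set of exponents. There are thus at most $4^{L+1}\le2^{4L}$ possibilities. Fix the most likely one, consisting of levels $H$ and counts $k_\ell\ge100L$. These counts at least double along $H$, and $\sum_{\ell\in H}z_\ell k_\ell\ge U/80$.

With probability at least $2^{-5L}$, there is a feasible set of active pairs with exactly these counts. On that event choose one such set and call it $W$.

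Define the quotas $j_\ell=\lfloor k_\ell/(100L)\rfloor$. They are positive and at least double along $H$. A set of pairs with levels in $H$ is *complete* if it meets all quotas exactly. It is *at stage $\ell$* if it meets the earlier quotas exactly, has fewer than $j_\ell$ pairs at level $\ell$, and has none at later levels. A set at stage $\ell$ has size at most $2j_\ell$. A complete set has value at least $U/(16000L)$.

*Step 2: extending partial solutions.* Call a set $T$ of pairs *good* if
$$\Pr[W\text{ exists and }T\subseteq W]\ge2^{-5L-3L|T|}.$$
The empty set is good, and good sets are feasible. Let $D(T)$ consist of the pairs $e\notin T$ for which $T+e$ is good, and let $D_\ell(T)$ be those at level $\ell$. We claim that every good $T$ at stage $\ell$ satisfies
$$\mu:=\sum_{(i,\ell)\in D_\ell(T)}p_{i\ell}\ge50Lj_\ell.\tag{9}$$

A union bound over the at most $4^L$ pairs outside $T\cup D(T)$ gives
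$$\Pr[T\subseteq W\subseteq T\cup D(T)]\ge2^{-1-5L-3L|T|}.$$
On this event, the number $\nu$ of active pairs in $D_\ell(T)$ is at least $k_\ell-|T|$. The pairs in $D_\ell(T)$ belong to distinct elements and so are independently active. Hence
$$e^\mu\ge\mathbb E2^\nu\ge2^{\,k_\ell-|T|-1-5L-3L|T|}\ge2^{86Lj_\ell},$$
which proves (9).

*Step 3: the eager case.* Set $c'=c$. Accept a solution if its elements can be assigned levels so that the resulting set of pairs is active, good, and either complete or at some stage. This can be checked from the proposed outcomes. Since $Y\ge0$, some best response always proposes a set that is maximal among the acceptable sets of probed outcomes.

Suppose the proposal corresponds to a set $T$ at stage $\ell$, and let $(i,\ell)\in D_\ell(T)$. Adding $i$ is acceptable whenever this pair is active. If $i$ were unprobed, the agent could gain $d_{i\ell}-c_i>0$. So, almost surely, $i$ has been probed, and by maximality the pair is inactive.

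An incomplete proposal therefore requires a good set $T$, at some stage $\ell$, for which all of $D_\ell(T)$ is inactive. For a fixed $T$, this has probability at most $e^{-50Lj_\ell}$ by (9). There are at most $(4^L+1)^{2j_\ell}\le e^{4Lj_\ell}$ sets at stage $\ell$. The proposal is thus incomplete with probability at most $\sum_{\ell\in H}e^{-46Lj_\ell}<1/2$. The principal pays nothing, so $\mathrm{DEL}\ge U/(32000L)$.

*Step 4: the neutral case.* Give each element an independent uniform label $\ell(i)\in\{0,\dots,L\}$. Permit $i$ only if $(i,\ell(i))$ is a retained pair, and then set $c_i'=d_{i,\ell(i)}\le c_i$. Accept every feasible set of permitted elements satisfying $Z_i\ge z_{\ell(i)}$.

No policy gives the agent positive expected utility. A policy that probes only permitted elements, and proposes all those that meet their thresholds, gives zero and is a best response. By (1), it gives the principal at least $\mathbb EZ(S)$.

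Consider the following such policy, starting from $T=\emptyset$. While $T$ is at stage $\ell$, *examine* the first unexamined pair $(i,\ell)\in D_\ell(T)$ in a fixed order. If $\ell(i)=\ell$, probe $i$. If the pair is also active, the examination *succeeds* and the pair joins $T$. Stop when $T$ is complete or no pair is available.

We analyze this process over both labels and outcomes, conditioning only on past successes and failures. The success events of different pairs of one element are disjoint. When $(i,\ell)$ is examined, all earlier examinations of $i$ have failed, because $T+(i,\ell)$ is feasible. Its conditional success probability is therefore at least $p_{i\ell}/(L+1)\ge p_{i\ell}/(2L)$.

Within stage $\ell$, let $s$ count the successes and let $\sigma$ be the sum of $p_{i\ell}$ over the examined pairs. Then $2^{-s}e^{\sigma/(4L)}$ is a supermartingale starting at $1$. If the policy stops in this stage, then $s<j_\ell$ and, by (9), $\sigma\ge50Lj_\ell$. By optional stopping and Markov's inequality, this has probability at most $2^{j_\ell}e^{-12j_\ell}$.

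These probabilities sum to less than $1/2$. Averaging over the labels again gives $\mathrm{DEL}\ge U/(32000L)$. ∎

## 6 Open Questions

- Is the shared-cost gap constant for all downward-closed constraints? Theorem 5.3 leaves a logarithmic factor. The proof of Theorem 4.5 does not apply, because an agent who pays for probes need not find the best acceptable solution.
- What is the exact free-agent gap for matroids when $\delta<1/2$?
- For a fixed discount, the worst-case loss with a free agent lies between $\tilde\Omega(\log n)$ and $O(\log^3n)$. What is the right exponent?
- Can lotteries drawn after the agent's proposal overcome Theorem 4.5?
- Our mechanisms for arbitrary constraints are existence results. Under what oracle access can they be computed efficiently?
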